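# A two-block proof of the Farsani–Yu outer bound for broadcast channels with conferencing decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farsani and Yu proved an outer bound, consisting of eleven inequalities, for the broadcast channel with bidirectional conferencing decoders. We derive the whole bound, with its cardinality constraints, from a three-line entropy computation for a block split in two. The proof needs no identification of auxiliary variables, no time-sharing variable and no appeal to the Csiszár–Körner sum identity. As complements, we show that four of the eleven inequalities can be deleted without changing the region, and we give a direct proof of the associated capacity theorem for semi-deterministic channels.

## 1. The theorem and its background

### 1.1 Model and statement

A memoryless channel $P(y,z|x)$ has finite alphabets. We write $Y,Z$ for the outputs called $Y_1,Y_2$ in [1], and $YZ$ for the pair $(Y,Z)$. Bold letters denote blocks of length $n$.

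The messages $M_0,M_1,M_2$ are independent, and $M_i$ is uniform on $\lceil 2^{nR_i}\rceil$ values. They are encoded into $\mathbf X$. Receiver 1 observes $\mathbf Y$ and receiver 2 observes $\mathbf Z$. The receivers then confer for any number of rounds, each sending functions of what it has seen so far.

The sequence $J_{12}$ of all messages from receiver 1 takes at most $2^{nC_{12}}$ values. The sequence $J_{21}$ from receiver 2 takes at most $2^{nC_{21}}$ values. Receiver 1 decodes $(M_0,M_1)$ from $(\mathbf Y,J_{21})$, and receiver 2 decodes $(M_0,M_2)$ from $(\mathbf Z,J_{12})$.

The capacity region is the closure of the set of nonnegative rate triples achievable with vanishing average error probability. Put $R=R_0+R_1+R_2$.

**Theorem 1** (Farsani and Yu [1, Theorem 1]). *Every triple in the capacity region satisfies*

$$
\begin{align}
R_0+R_1&\le I(U;Y)+C_{21}, \tag{1}\\
R_1&\le I(X;Y|Z,V)+I(X;Z), \tag{2}\\
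R_1&\le I(X;Z|Y,V)+I(X;Y), \tag{3}\\
R_0+R_2&\le I(V;Z)+C_{12}, \tag{4}\\
R_2&\le I(X;Z|Y,U)+I(X;Y), \tag{5}\\
R_2&\le I(X;Y|Z,U)+I(X;Z), \tag{6}\\
R&\le I(X;Y|V)+I(V;Z)+C_{12}+C_{21}, \tag{7}\\
R&\le I(X;Z|U)+I(U;Y)+C_{12}+C_{21}, \tag{8}\\
R&\le I(X;Y|Z,V)+I(X;Z)+C_{12}, \tag{9}\\
R&\le I(X;Z|Y,U)+I(X;Y)+C_{21}, \tag{10}\\
R&\le I(X;YZ) \tag{11}
\end{align}
$$

*for some law $P(u,v,x)P(y,z|x)$ with $|\mathcal U|,|\mathcal V|\le|\mathcal X|+2$.*

### 1.2 Previous work

Theorem 1 improves the cut-set bound of Dabora and Servetto [2]. Inequalities (1), (4), (7) and (8) are conferencing versions of those of Nair and El Gamal [3]. Later work such as [4] concerns one-sided cooperation on special classes of channels.

The only proof of Theorem 1 that I know is that of [1, Appendix A]. It sets $U_t=(M_0,M_1,Z^{t-1},Y_{t+1}^n)$ and single-letterizes the constraints one by one. The constraints involving $U$ take seven chains of inequalities, nearly forty steps in all. The Csiszár–Körner sum identity [5, Lemma 7] is used for (7)–(10). Time sharing and a cardinality reduction then finish the argument.

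### 1.3 What is new

The main contribution is the complete proof in Section 2. We treat the three informations $I(\mathbf X;\mathbf Y)$, $I(\mathbf X;\mathbf Z)$ and $I(\mathbf X;\mathbf{YZ})$ as one vector and single-letterize it once, by induction on $n$. This step involves no codes, rates or conference. The auxiliary $U$ appears as the index of a convex combination, and $|\mathcal X|+2$ is the dimension of the ambient space. Each constraint involving $U$ then follows by adding two of the inequalities (A)–(D) below.

The tools have precedents:

- Viewing auxiliaries as convex combinations goes back to Witsenhausen and Wyner [6].
- The way we split a block is used for scalar concave envelopes by Geng and Nair [7].
- An offset common to two outputs appears in the entropy characterization of Körner and Marton [8]; see also [9, Chapter 15].

The observation here is that the same split also controls the joint output, with an offset that is no larger. This is what allows one $U$ to serve all the constraints. No result of [1]–[9] is assumed.

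Sections 3 and 4 are complements and are not needed for Theorem 1. The redundancy result in Section 3 is, to my knowledge, new.

## 2. Proof of Theorem 1

Besides Fano's inequality and the basic properties of entropy, we use one standard fact, and only to obtain the stated alphabet sizes.

**Fenchel–Eggleston–Carathéodory theorem** [10, Appendix A]. *Every point in the convex hull of a compact connected subset of a $d$-dimensional real affine space is a convex combination of at most $d$ points of that subset.*

Throughout, $S$ stands for any of $Y$, $Z$ and $YZ$. For a Markov chain $U\to X\to S$, the chain rule gives

$$I(X;S)=I(U;S)+I(X;S|U). \tag{12}$$

### 2.1 Profiles

The *profile* of a random input block $\mathbf X=(X_1,\dots,X_n)$ is

$$\phi(\mathbf X)=\Big(\sum_{t=1}^n P_{X_t};\ I(\mathbf X;\mathbf Y),\ I(\mathbf X;\mathbf Z),\ I(\mathbf X;\mathbf{YZ})\Big)\in\mathbb R^{\mathcal X}\times\mathbb R^3 .$$

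Suppose $W$ is finite-valued and $W\to\mathbf X\to\mathbf{YZ}$ is a Markov chain. Conditioning on $W=w$ changes the input law but not the channel. Let $\phi(\mathbf X|W)$ be the average over $w$ of the resulting profiles. Its first entry is still $\sum_tP_{X_t}$, and its other entries are the three quantities $I(\mathbf X;\mathbf S|W)$.

Let $K$ be the convex hull of the profiles of single letters. Equivalently, $K$ is the set of all $\phi(X|U)$ with $X$ a single letter. The single-letter profiles form a continuous image of the probability simplex, inside an affine space of dimension $(|\mathcal X|-1)+3$. Hence

$$\text{every point of }K\text{ equals }\phi(X|U)\text{ for some }(U,X)\text{ with }|\mathcal U|\le|\mathcal X|+2. \tag{13}$$

Define also the convex cone

$$L=\{(0;\delta,\delta,\gamma):\ \delta\ge0,\ \gamma\le\delta\}.$$

**Lemma 2.** *If $\mathbf X$ has length $n$ and $W\to\mathbf X\to\mathbf{YZ}$, then $\phi(\mathbf X|W)\in nK+L$.*

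*Proof.* We use induction on $n$. The case $n=1$ is the definition of $K$. Let $n>1$. Since $nK+L$ is convex, it suffices to treat constant $W$.

Split $\mathbf X$ into its first letter $X$ and the remaining block $X'$, with outputs $YZ$ and $Y'Z'$ respectively. By memorylessness, $YZ\to X\to X'\to Y'Z'$ is a Markov chain. Consider

$$D=\phi(\mathbf X)-\phi(X|Y')-\phi(X'|Z).$$

Its first entry is $0$. In the entry for $S$, the noise entropies $H(S|X)$ and $H(S'|X')$ cancel, leaving

$$D_S=H(S,S')-H(S|Y')-H(S'|Z).$$

By the chain rule,

$$
\begin{aligned}
D_Y&=H(Y')-H(Y'|Z)=I(Z;Y'),\\
D_Z&=H(Z)-H(Z|Y')=I(Z;Y'),\\
D_{YZ}&=H(Y')-H(Y'|Z)+H(Z'|Y,Z,Y')-H(Z'|Z,Y')\le I(Z;Y').
\end{aligned}
$$

Thus $D\in L$. We have $\phi(X|Y')\in K$ by definition and $\phi(X'|Z)\in(n-1)K+L$ by induction. Since $K$ is convex and $L$ is a convex cone,

$$\phi(\mathbf X)\in K+(n-1)K+L+L=nK+L. \qquad\blacksquare$$

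### 2.2 Applying the lemma to a code

Take codes of rates $(R_0,R_1,R_2)$ whose error probability tends to $0$, and put $W=(M_0,M_1)$. The whole conference is a function of $\mathbf{YZ}$, and $H(J_{ij})\le nC_{ij}$. So Fano's inequality gives, for some $\epsilon=\epsilon_n\to0$,

$$H(W|\mathbf Y)\le n(C_{21}+\epsilon),\qquad H(M_2|\mathbf Z)\le n(C_{12}+\epsilon),\qquad H(W,M_2|\mathbf{YZ})\le n\epsilon .$$

By independence of the messages and data processing,

$$
\begin{aligned}
n(R_0+R_1-C_{21}-\epsilon)&\le I(W;\mathbf Y),\\
n(R_2-C_{12}-\epsilon)&\le I(\mathbf X;\mathbf Z|W),\\
n(R_2-\epsilon)&\le I(\mathbf X;\mathbf{YZ}|W),\\
n(R-\epsilon)&\le I(\mathbf X;\mathbf{YZ}).
\end{aligned}\tag{14}
$$

Let $X$ have law $P_X=\frac1n\sum_tP_{X_t}$. Then $H(\mathbf S|\mathbf X)=nH(S|X)$. Also $H(\mathbf S)\le nH(S)$, by subadditivity and concavity of entropy. Hence

$$I(\mathbf X;\mathbf S)\le nI(X;S). \tag{15}$$

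With the last line of (14), this gives (11) up to $\epsilon$.

By Lemma 2 and (13), there are a number $\delta\ge0$ and a variable $U$ with at most $|\mathcal X|+2$ values, jointly distributed with this $X$, such that

$$
\begin{aligned}
I(\mathbf X;\mathbf Y|W)&=n[I(X;Y|U)+\delta],\\
I(\mathbf X;\mathbf Z|W)&=n[I(X;Z|U)+\delta],\\
I(\mathbf X;\mathbf{YZ}|W)&\le n[I(X;YZ|U)+\delta].
\end{aligned}\tag{16}
$$

Subtract each of the two equalities from (15), and use (12) on both sides. This gives

$$0\le I(W;\mathbf S)\le n[I(U;S)-\delta]\qquad\text{for }S=Y\text{ and }S=Z. \tag{17}$$

From (14), (16) and (17) we read off

$$
\begin{align}
R_0+R_1+\delta&\le I(U;Y)+C_{21}+\epsilon, \tag{A}\\
R_2-\delta&\le I(X;Z|U)+C_{12}+\epsilon, \tag{B}\\
R_2-\delta&\le I(X;YZ|U)+\epsilon, \tag{C}\\
0\le\delta&\le\min\{I(U;Y),I(U;Z)\}. \tag{D}
\end{align}
$$

### 2.3 Conclusion

By (12) and the chain rule,

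$$
\begin{aligned}
I(U;Y)+I(X;YZ|U)&=I(X;Y)+I(X;Z|Y,U),\\
I(U;Z)+I(X;YZ|U)&=I(X;Z)+I(X;Y|Z,U).
\end{aligned}\tag{18}
$$

Therefore, with an error of at most $2\epsilon$:

- (A) and $\delta\ge0$ give (1).
- (A) plus (B) gives (8).
- (A) plus (C) gives (10).
- (C) plus the two upper bounds in (D) gives (5) and (6).

Exchanging the receivers, with $W=(M_0,M_2)$, gives a variable $V$ satisfying (4), (7), (9), (2) and (3) with the same error and the same $P_X$. No inequality involves both auxiliaries, so we may join them by $P(u,v,x)=P(x)P(u|x)P(v|x)$.

These laws lie in a fixed compact simplex, on which all the right-hand sides are continuous. A subsequential limit as $n\to\infty$ therefore satisfies (1)–(11) exactly. The same compactness argument covers limits of achievable triples. This proves Theorem 1. $\blacksquare$

### 2.4 Remarks

**Relation to the usual method.** Unrolling the induction recovers the variables $U_t$ of [1] and the sum identity. For two blocks, that identity is just the symmetry $I(Z;Y')=I(Y';Z)$. Convexity makes the unrolling unnecessary.

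**Continuous alphabets.** In [1] the bound is also applied to Gaussian channels with a power constraint. The proof covers this use. A given code uses finitely many input letters, so we restrict $\mathcal X$ to them. Conditional profiles become integrals, which is harmless because $nK+L$ is closed and convex. In Lemma 2 one writes

$$D_S=I(S;Y')+I(Z;S')-I(S;S'),$$

where every term is finite. This gives $D_Y=D_Z=I(Z;Y')$ and $D_{YZ}=I(Z;Y')-I(Y;Z'|Z,Y')$, as before. The standard bound (15) still holds, and $P_X$ inherits the power constraint. So the capacity region lies in the closure of the region (1)–(11), taken over power-constrained inputs and without cardinality bounds.

## 3. Seven inequalities suffice

**Proposition 3.** *Deleting (2), (3), (5) and (6) does not change the set of nonnegative triples described by Theorem 1.*

The claim concerns the union over all laws, since the proof may change the auxiliaries.

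*Proof.* Suppose the other seven inequalities hold. We modify $U$, keeping $P_X$ fixed, so that (1), (5), (6), (8) and (10) all hold. The variable $V$ is treated symmetrically, and the two are joined as in Section 2.3. Put

$$r=R_0+R_1-C_{21},\quad c=I(X;YZ),\quad y=I(U;Y),\quad z=I(U;Z),\quad s=I(U;YZ).$$

By (12) and (18), the five inequalities read

$$
\begin{array}{ll}
(1)\quad r\le y, & (8)\quad r+R_2\le I(X;Z)+C_{12}+y-z,\\
(5)\quad R_2\le c-(s-y),\qquad & (10)\quad r+R_2\le c-(s-y),\\
(6)\quad R_2\le c-(s-z). &
\end{array}
$$

From (4) and (11) we also know that

$$R_2\le I(X;Z)+C_{12},\qquad R_2\le c. \tag{19}$$

If $r\le0$, then (19) shows that a constant $U$ satisfies all five. So let $r>0$. Then (10) implies (5), and we are done unless (6) fails.

If (6) fails, then $c-(s-z)<R_2\le c$. Choose $\theta\in[0,1)$ with

$$R_2=c-\theta(s-z). \tag{20}$$

Using an independent coin, keep $U$ with probability $\theta$ and otherwise replace it by a new erasure symbol. This multiplies $y$, $z$ and $s$ by $\theta$.

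Now (6) holds by (20). Inequalities (5) and (10) persist because $s\ge y$. Subtracting (20) from the new (10) gives $r\le\theta(y-z)$. This implies the new (1). Added to the first inequality of (19), it also gives the new (8). Finally, (13) restores the cardinality bound. $\blacksquare$

## 4. The semi-deterministic capacity theorem

In (A)–(C), the offset $\delta$ acts as a rate moved from one layer of a superposition code to the other. This suggests a direct proof of the principal application of Theorem 1.

In [1], achievability is deduced from a general inner bound that uses Marton coding, quantization and Fourier–Motzkin elimination. Superposition coding combined with the hash-and-forward idea of Cover and Kim [11] is enough.

**Theorem 4** ([1, Theorem 4]). *Suppose $Z=f(X,Y)$ and $R_2=0$. For a law $P(v,x)$, put*

$$
\begin{aligned}
a&=I(V;Z)+C_{12},\\
b&=\min\{I(X;Y|V)+C_{21},\ I(X;YZ|V)\},\\
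c&=\min\{I(X;Y)+C_{21},\ I(X;YZ)\}.
\end{aligned}
$$

*The capacity region consists of the nonnegative pairs satisfying $R_0\le a$ and $R_0+R_1\le\min\{a+b,c\}$ for some such law with $|\mathcal V|\le|\mathcal X|+2$.*

*Proof.* The converse follows from (1), (4), (7), (9) and (11), using $I(U;Y)\le I(X;Y)$ and (18) with $V$ in place of $U$.

For achievability, move rate $\delta=\max\{0,R_1-b\}$ from the private message into the common message. The new rates $r_0=R_0+\delta$ and $r_1=R_1-\delta$ satisfy

$$r_0\le a,\qquad r_1\le b,\qquad r_0+r_1\le c. \tag{21}$$

By scaling the rates down slightly, we may assume that each inequality is strict unless its left side is zero.

*The code.* Draw $\lceil2^{nr_0}\rceil$ independent words $\mathbf V(i)$ from $P_V^n$. For each $i$, draw $\lceil2^{nr_1}\rceil$ conditionally independent words $\mathbf X(i,j)$ from $P_{X|V}^n$ given $\mathbf V(i)$. Independently, choose two uniformly random functions. The function $g$ maps $\mathcal Z^n$ to $\lfloor2^{nC_{21}}\rfloor$ values, and $h$ maps the indices $i$ to $\lfloor2^{nC_{12}}\rfloor$ values.

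After $\mathbf X(i,j)$ is transmitted, the receivers proceed as follows.

1. Receiver 2 sends $g(\mathbf Z)$.
2. For each candidate $(k,l)$, receiver 1 computes $\mathbf Z(k,l)=f(\mathbf X(k,l),\mathbf Y)$ letter by letter. It accepts the candidate if $(\mathbf V(k),\mathbf X(k,l),\mathbf Y,\mathbf Z(k,l))$ is typical and $g(\mathbf Z(k,l))=g(\mathbf Z)$. It outputs the unique accepted candidate $(k,l)$ and sends $h(k)$.
3. Receiver 2 outputs the unique $k$ that has this hash value and makes $(\mathbf V(k),\mathbf Z)$ typical.

*The error probability.* The true indices pass the tests with probability tending to $1$. A wrong candidate $(k,l)$ can be accepted in only two ways:

- If $\mathbf Z(k,l)=\mathbf Z$, its codewords must be jointly typical with $\mathbf{YZ}$.
- If $\mathbf Z(k,l)\ne\mathbf Z$, its codewords must be jointly typical with $\mathbf Y$, and $g$ must collide. Given the codebook and the outputs, the collision has probability at most $2\cdot2^{-nC_{21}}$.

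We use the joint typicality lemma [10, Chapter 2]. If $k=i$, the wrong word is conditionally independent of the outputs given $\mathbf V(i)$. The codewords are then typical with $\mathbf S$ with probability at most $2^{-n(I(X;S|V)-\eta)}$. If $k\ne i$, the codewords are independent of the outputs, and the bound is $2^{-n(I(X;S)-\eta)}$. Here $\eta>0$ can be made arbitrarily small through the typicality parameter.

So a wrong candidate is accepted with probability at most $3\cdot2^{-n(b-\eta)}$ if $k=i$, and at most $3\cdot2^{-n(c-\eta)}$ if $k\ne i$. Similarly, for $k\ne i$, the probability that $h(k)=h(i)$ and $(\mathbf V(k),\mathbf Z)$ is typical is at most $2\cdot2^{-n(a-\eta)}$.

The numbers of competitors of these three kinds are $O(2^{nr_1})$, $O(2^{n(r_0+r_1)})$ and $O(2^{nr_0})$ respectively. There are none when the corresponding rate is zero. By (21) and the union bound, the error probability averaged over codes tends to $0$. Hence some sequence of deterministic codes has vanishing error probability. $\blacksquare$

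The capacity region is closed, and it is convex by time sharing. So the closed convex hull taken in [1, Theorem 4] gives the same set.
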